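\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\rope}{\mathcal{R}}
\newcommand{\Cia}{C^1_{\mathrm{ia}}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}
\DeclareMathOperator{\dist}{dist}

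\title[Minimizers of discrete tangent-point energies]{Hausdorff convergence
of minimizers and the sharp energy rate for discrete tangent-point energies
on biarc curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By comparing biarc curves with their convolutions we strengthen the
$\Gamma$-convergence theorem of Lagemann and von der Mosel for discrete
tangent-point energies. The energies need a restriction before they can be
minimized, because on general biarc curves their minimum is zero in every
knot class. Under three explicit conditions at the scale of the mesh, we
prove for $q>2$ that discrete minimizers exist, and that the sets of almost
minimizers converge to the set of continuous minimizers in the Hausdorff
distance of the energy space $W^{2-1/q,q}$. For $n$ biarcs, the minimal
energies differ by an amount of order exactly $1/n$. No regularity of
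minimizers is assumed; we prove that they belong to $W^{2+s,q}$ for all
$s<1/q$. We also obtain Hausdorff convergence and an error bound for
ropelength.
\end{abstract}

\maketitle

\section{Introduction}

In the formulation of Gonzalez and Maddocks \cite{GM}, the \emph{thickness}
$\triangle[\g]$ of a closed curve $\g$ in $\R^3$ is the infimum of the
circumradii of all triples of distinct curve points. Length divided by
thickness is the \emph{ropelength} $\rope(\g)$. Curves of finite ropelength
are embedded and of class $C^{1,1}$, and each tame knot class contains a
ropelength minimizer \cite{CKS,GMSM}.

A smoother way of keeping a curve $\g:\T:=\R/\Z\to\R^3$ from crossing itself
is the \emph{tangent-point energy}
\[
\TP_q(\g):=\iint_{\T^2}k_\g(s,t)^q|\g'(s)||\g'(t)|\dd s\dd t,\qquad
k_\g(s,t):=\frac{2\dist(\g(s),\g(t)+\R\g'(t))}{|\g(s)-\g(t)|^2}.
\]
For $q>2$, Strzelecki and von der Mosel \cite{SM} proved its self-avoidance
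and regularizing properties, and Blatt \cite{B13} identified its energy
space as $W^{2-1/q,q}$. Energies of this type are used in simulations; see,
e.g., \cite{BaR,YSC}. Since $\TP_q(d\g)=d^{2-q}\TP_q(\g)$ for $d>0$, we fix
the length to be one. We write $\Cia$ for the set of injective arclength
parametrized curves in $C^1(\T,\R^3)$, and $\K\subset\Cia$ for a tame knot
class.

Lagemann and von der Mosel \cite{LM} discretized $\TP_q$ by means of
\emph{biarcs}, that is, pairs of circular arcs or segments joined with a
common tangent. Let $\B_n$ be the set of curves $\beta\in\Cia$ that consist
of $n$ biarcs $\beta|_{[s_i,s_{i+1}]}$, $i\in\Z/n\Z$, whose lengths
$\lambda_i$ lie in $[\frac1{2n},\frac2n]$. The decomposition into arcs is
part of the data. With the nodes $p_i:=\beta(s_i)$, the tangents
$t_i:=\beta'(s_i)$, and $k_{ij}:=k_\beta(s_i,s_j)$, their \emph{discrete
tangent-point energy} is
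\[
\E_q^n(\beta):=\sum_{i\ne j}k_{ij}^q\,\lambda_i\lambda_j
\quad\text{for }\beta\in\B_n,
\]
and $\E^n_q:=\infty$ elsewhere. They proved that $\E^n_q$
$\Gamma$-converges to $\TP_q$ on $(\Cia,\|\cdot\|_{C^1})$ for $q>2$, and
that $(\E_n^n)^{1/n}$ $\Gamma$-converges to $\rope$ on the
$C^{1,1}$-curves in $\Cia$ \cite[Theorems 1.1 and 1.3]{LM}. They left open
whether the sets of almost minimizers converge in the Hausdorff sense.

We settle this question here. On the whole class $\B_n$ the answer is
negative.

\begin{proposition}[Collapse of the unrestricted problem]\label{prop:collapse}
For each sufficiently large even $n$ there is a curve $\beta\in\B_n\cap\K$
with $\E^n_q(\beta)=0$ for all $q\ge2$. Consequently, no sequence
$\beta_n\in\B_n\cap\K$ with $\E^n_q(\beta_n)-\inf_{\K}\E^n_q\to0$ converges
in $C^1$.
\end{proposition}

The $\Gamma$-convergence theorems of \cite{LM} are not affected by this,
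but the hypothesis of \cite[Corollary 1.2]{LM} on convergent almost
minimizers is never satisfied. We therefore single out a subclass of $\B_n$.

\begin{definition}[Admissible biarc curves]
The set $\A_n$ consists of those $\beta\in\B_n$ for which
\begin{enumerate}
\item[(A1)] both arcs of the $i$-th biarc have length at least
$\lambda_i/4$, for every $i$;
\item[(A2)] every biarc has total curvature at most $\pi/2$;
\item[(A3)] $|p_i-p_j|\ge3/n$ whenever $i$ and $j$ have cyclic distance at
least $8$.
\end{enumerate}
\end{definition}

These conditions act only at the scale of the mesh, and they depend neither
on $q$ nor on $\K$. The reason for (A3) is that the sum $\E^n_q$ does not
detect overlapping strands: distinct nodes on a doubly covered circle give
$k_{ij}=4\pi$ for all $i\ne j$.

Our first theorem contains \cite[Theorem 1.1]{LM}. It weakens the topology
in the liminf inequality, strengthens it for the recovery sequences, and
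includes $q=2$.

\begin{theorem}[$\Gamma$-convergence to tangent-point energy]\label{thm:gamma}
Let $q\in[2,\infty)$ and $\g\in\Cia$.

{\rm(i)} If $\beta_n\in\B_n$ and $\beta_n\to\g$ in $L^1$, then
$\TP_q(\g)\le\liminf_{n\to\infty}\E^n_q(\beta_n)$.

{\rm(ii)} For large $n$ there are $\beta_n\in\A_n$ with $\beta_n\to\g$ in
$C^1$ and $\E^n_q(\beta_n)\to\TP_q(\g)$. If $\TP_q(\g)<\infty$, they can be
chosen to converge also in $W^{2-1/q,q}$.
\end{theorem}

To state the main result we set, for fixed $q>2$ and $\K$,
\begin{align*}
m&:=\inf_\K\TP_q,&\M&:=\{\g\in\K:\TP_q(\g)=m\},\\
m_n&:=\inf_{\A_n\cap\K}\E^n_q,&
\M_n^\delta&:=\{\beta\in\A_n\cap\K:\E^n_q(\beta)\le m_n+\delta\}.
\end{align*}

\begin{theorem}[Sharp rate and Hausdorff convergence]\label{thm:main}
Let $q>2$. There are positive constants $n_0,\delta_0,C$, depending only on
$q$ and $\K$, such that the following holds.

{\rm(i)} For $n\ge n_0$ the infimum $m_n$ is attained, and
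\[
0<m-m_n\le\frac Cn.\qquad\text{Moreover,}\quad
\liminf_{n\to\infty}\,n\,(m-m_n)\ge(2\pi)^q.
\]

{\rm(ii)} If $n\ge n_0$, $0\le\delta\le\delta_0$, and $\beta\in\M_n^\delta$,
then $\TP_q(\beta)\le m+C(\delta+\frac1n)$.

{\rm(iii)} If $0\le\delta_n\to0$, then
$\sup_{\beta\in\M_n^{\delta_n}}\dist_{W^{2-1/q,q}}(\beta,\M)\to0$. If in
addition $\delta_n\ge C/n$, then $\M_n^{\delta_n}\to\M$ in the Hausdorff
distance of $W^{2-1/q,q}$.
\end{theorem}

A rate of this kind requires more regularity of minimizers than the energy
space provides. The method of proof supplies it.

\begin{theorem}[Regularity of minimizers]\label{thm:reg}
Let $q>2$. Every $\g\in\M$ belongs to $W^{2+s,q}$ for all $s<1/q$, and to
$C^{1,\theta}$ for all $\theta<1$. In particular, its curvature is in $L^q$.
\end{theorem}

For ropelength we admit any sequence of exponents $q_n\in[3,\infty]$ with
$q_n\to\infty$. We put $\rope_n:=(\E^n_{q_n})^{1/q_n}$, which means
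$\max_{i\ne j}k_{ij}$ if $q_n=\infty$. The choice in \cite{LM} is $q_n=n$.

\begin{theorem}[Convergence to ropelength]\label{thm:rope}
{\rm(i)} The functionals $\rope_n$ $\Gamma$-converge to $\rope$ on $\Cia$,
both in the $L^1$- and in the $C^1$-topology.

{\rm(ii)} Assume that $\eps_n:=\frac1n+\frac{\log n}{q_n}\to0$. For large
$n$ the functional $\rope_n$ attains its minimum on $\A_n\cap\K$, and with
$C=C(\K)$,
\[
\big|\min_{\A_n\cap\K}\rope_n-\min_\K\rope\big|\le C\eps_n.
\]
If $2C\eps_n\le\delta_n\to0$, then the sets of $\delta_n$-minimizers of
$\rope_n$ in $\A_n\cap\K$ converge to the set of ropelength minimizers in
$\K$ in the Hausdorff distance of $C^1$.
\end{theorem}

Besides \cite{LM}, the closest earlier results are the following. For
polygonal M\"obius and O'Hara energies, $\Gamma$-convergence is due to
Scholtes \cite{S14b}, Blatt \cite{B19}, and Kawakami \cite{Ka}. For
polygonal ropelength, Rawdon \cite{Ra} and Scholtes \cite{S14a} proved
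subconvergence of minimizers, and Rawdon's work includes error bounds for
polygonal thickness. The form of Theorem~\ref{thm:main}~(iii) is modelled on
the theorem of Scholtes, Schumacher, and Wardetzky \cite{SSW} for the bending
energy. The rates $n^{-1+\eps}$ in \cite[Proposition 3]{S14b} and
\cite[Theorem 3.1]{LM} concern the interpolation of one given
$C^{1,1}$-curve; they give no lower bound for discrete minima. We know of no
earlier rate for the minimal values of a discretized tangent-point energy.
As to regularity, Blatt and Reiter \cite{BR} proved smoothness of critical
points for the modified energies $\TP^{(p,2)}$, whose Euler--Lagrange
operator is non-degenerate. For $\TP_q$ with $q>2$ and nontrivial $\K$, we
are not aware of an earlier result beyond the energy space. We claim no rate
for the distance between the curves themselves, nor optimality of the rate in
Theorem~\ref{thm:rope}.

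The main tool is Proposition~\ref{prop:conv}: up to a quadratic error,
convolution lowers $\TP_q$ by a quantity that controls difference quotients
of the curve. Comparison with translates is a classical device for uniformly
convex functionals, see \cite{Sa}, and \cite{BL} for the fractional
$p$-Laplacian. Convolutions were used for recovery sequences in
\cite{B19,LM}. Here we apply them to the discrete minimizers, and the gain
absorbs the quadrature error.

Section~\ref{sec:biarcs} collects facts on biarcs and proves
Proposition~\ref{prop:collapse}. Section~\ref{sec:approx} contains a priori
bounds and the quadrature estimate. Theorems~\ref{thm:gamma},
\ref{thm:main}, and \ref{thm:reg} are proved in Section~\ref{sec:gamma}, and
Theorem~\ref{thm:rope} in Section~\ref{sec:rope}. The convolution inequality
is established in Appendix~\ref{app:conv}, and an auxiliary lemma on moduli
of smoothness in Appendix~\ref{app:moduli}.

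\section{Biarcs and admissible biarc curves}\label{sec:biarcs}

Throughout, $h:=1/n$, $|s-t|$ is the distance in $\T$, $\wedge$ is the cross
product, and $\|\cdot\|_q$ is the norm of $L^q(\T)$. The positive constants
$C,c$ may change from line to line. We write $u$ for the derivative of the
curve under consideration, and
\[
\Delta_wf:=f(\cdot+w)-f,\qquad
\omega(\eps):=\sup_{|w|\le\eps}\|\Delta_wu\|_\infty.
\]
By compactness, each $\g\in\Cia$ has a constant $M\ge1$ with
\begin{equation}\label{eq:bilip}
|s-t|\le M|\g(s)-\g(t)|\quad\text{for all }s,t\in\T.
\end{equation}
If $\tilde\g$ is a closed $C^1$-curve with
$\|\tilde\g'-\g'\|_\infty\le1/(2M)$, then all convex combinations of $\g$
and $\tilde\g$ are regular and embedded. The knot type of such curves is
locally constant in $C^1$ \cite{Re}, so $\tilde\g$ has the knot type of
$\g$. We use this without further mention.

For unit vectors one has $|a\wedge b|\le|a\wedge e|+|b\wedge e|$. Taking for
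$e$ the direction of $\g(s)-\g(t)$, we get
\begin{equation}\label{eq:wedge}
|u(s)\wedge u(t)|\le\tfrac12\big(k_\g(s,t)+k_\g(t,s)\big)|s-t|
\quad\text{for }\g\in\Cia,\ s\ne t.
\end{equation}
Finally, recall that a circular arc with end tangents $t,t'$ and turning
angle $\theta<\pi$ has the chord $l(t+t')$ for some $l>0$, and that its
length is $l\theta/\tan(\theta/2)$ (read as $2l$ if $\theta=0$). Conversely,
any $l>0$ and unit vectors $t\ne-t'$ arise from such an arc.

\begin{lemma}[Curvature of admissible biarcs]\label{lem:curv}
Let $\beta\in\A_n$, and let $\kappa_i$ be the maximal curvature of its
$i$-th biarc. Then, with $\hat k_i:=\max\{k_{i,i+1},k_{i+1,i}\}$,
\[
\kappa_i\le2\pi\hat k_i,\qquad|t_{i+1}-t_i|\le\hat k_i\lambda_i,\qquad
\|u'\|_q\le Ch^{-1}\|\Delta_{h/16}u\|_q.
\]
\end{lemma}

\begin{proof}
Let $t_*$ be the tangent at the point where the two arcs meet, and let $e$
be the direction of
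\[
p_{i+1}-p_i=l_1(t_i+t_*)+l_2(t_*+t_{i+1}).
\]
By (A2), all tangents of the biarc make an angle of at most $\pi/2$ with
each other, and hence with $e$. Let $\vartheta$ be the larger of the angles
that $t_i$ and $t_{i+1}$ make with $e$, so that
$\sin\vartheta\le\frac12\hat k_i\lambda_i$. The cross product of the
displayed identity with $e$ shows that $|t_*\wedge e|\le\sin\vartheta$. Thus
each arc turns by at most $2\vartheta\le\pi\sin\vartheta$, and (A1) gives the
first claim. The second follows from $|t_{i+1}-t_i|\le2\sin\vartheta$.
Finally, every arc has length between $h/8$ and $2h$. If its curvature is
$\kappa$, then $|\Delta_{h/16}u|\ge c\kappa h$ on at least half of it. This
gives the third claim.
\end{proof}

We interpolate with the classical biarcs that have $l_1=l_2$; see \cite{Sm}
for the general theory.

\begin{lemma}[Interpolation]\label{lem:interp}
Let $\g\in\Cia$ satisfy \eqref{eq:bilip}, let $\tau\in\T$, and put
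$\tau_i:=\tau+ih$. For large $n$ there is $\beta\in\A_n$ of the same knot
type as $\g$ with
\begin{equation}\label{eq:interp}
\lambda_i=\big(1+O(\omega(h)^2)\big)h,\qquad
k_{ij}=\big(1+O(\omega(h)^2)\big)k_\g(\tau_i,\tau_j),
\end{equation}
where $\omega$ refers to $\g$, and $\|\beta-\g\|_{C^1}\to0$ as $n\to\infty$.
All of this is uniform in $\tau$, and in $\g$ as long as $M$ and a modulus
of continuity for $\g'$ are fixed. If $\g\in W^{2,q}$, then
$\|\beta''\|_q\le C\|\g''\|_q$.
\end{lemma}

\begin{proof}
Fix $i$, and put $t:=\g'(\tau_i)$, $t':=\g'(\tau_{i+1})$,
$d:=\g(\tau_{i+1})-\g(\tau_i)$, and $e:=d/|d|$. Let $\eps\le2\omega(h)$ be
twice the oscillation of $\g'$ on $[\tau_i,\tau_{i+1}]$. Then
$|t-e|,|t'-e|\le\eps$ and $h\ge|d|\ge d\cdot t\ge h(1-\eps^2)$. For $\eps<1$,
the function $l\mapsto|d-l(t+t')|-2l$ is positive at $0$ and negative at
$|d|/2$. Let $l$ be a zero in between. The vector
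$t_*:=(d-l(t+t'))/(2l)$ has length one and lies within $\eps$ of a positive
multiple of $e$, so $|t_*-e|\le2\eps$.

The arcs with the chords $l(t+t_*)$ and $l(t_*+t')$ form a biarc that
interpolates the points and tangents of $\g$ at $\tau_i$ and $\tau_{i+1}$.
All its tangents are within $C\eps$ of $e$. Hence its length is
$h(1+O(\eps^2))$, each of its arcs has length $\frac h2(1+O(\eps^2))$, and
its curvature is at most $C\eps/h$.

Join these biarcs, rescale to length one, and translate and parametrize by
arclength so that $s_0=\tau$ and $\beta(s_0)=\g(\tau)$. This gives
\eqref{eq:interp}, (A1), (A2), and $|s_i-\tau_i|\le C\omega(h)^2$. Therefore
\[
\|\beta'-\g'\|_\infty\le C\omega(h)+\omega\big(2h+C\omega(h)^2\big)\to0.
\]
For (A3), choose $\rho$ with $\omega(\rho)\le\frac1{10}$. If $i,j$ have
cyclic distance at least $8$, then
$|\g(\tau_i)-\g(\tau_j)|\ge\min\{\frac9{10}\cdot8h,\rho/M\}\ge4h$ for large
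$n$. The last claim follows from
$\eps\le2\int_{\tau_i}^{\tau_{i+1}}|\g''|$ and H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:collapse}]
Every tame knot has an arc presentation \cite{Cr}. This is a representative
made of finitely many simple arcs that lie in distinct half-planes bounded by
an axis $\R e$, $|e|=1$, and meet the axis only in their end points. The
number of arcs can always be increased by one. So for large even $n$ we may
take a presentation whose $i$-th arc joins $p_i$ to $p_{i+1}$ in the
half-plane $H_i$. Put $t_i:=(-1)^ie$.

In $H_i$, consider the circles of radii $\rho,\rho'$ that touch the axis at
$p_i$ and $p_{i+1}$, where $4\rho\rho'=|p_{i+1}-p_i|^2$. They touch each
other externally. Start at $p_i$ in the direction $t_i$, follow the first
circle to the point of contact, and continue along the second circle to
$p_{i+1}$. The sense of rotation changes at the point of contact, so we
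arrive with the tangent $-t_i=t_{i+1}$. This biarc is a simple arc in $H_i$
that meets the axis only at its ends. One of its two arcs is longer than a
semicircle, and which one it is does not depend on $\rho$. Its length is thus
a continuous and unbounded function of $\rho$, and we can give all $n$ biarcs
the same length.

Replacing the arcs of the presentation by these biarcs does not change the
knot type. After rescaling we obtain $\beta\in\B_n\cap\K$. All nodes lie on
the axis, and the axis is the tangent line at every node. Hence all $k_{ij}$
vanish.

For almost minimizers $\beta_n$, inequality \eqref{eq:wedge} now gives
$\sum\lambda_i\lambda_j|t_i\wedge t_j|^q\le\E^n_q(\beta_n)\to0$ along even
$n$. A $C^1$-limit $\g$ would satisfy $\g'(s)\wedge\g'(t)=0$ for all $s,t$.
Its unit tangent would be constant, which is impossible for a closed curve.
\end{proof}

\section{Discrete energies on admissible curves approximate the continuous
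$\TP_q$-energy}\label{sec:approx}

For $q\ge2$ and $0\le\rho\le\frac12$ put
\[
[f]^q:=\int_{|w|\le1/2}\frac{\|\Delta_wf\|_q^q}{|w|^q}\dd w,\qquad
J(\rho):=\int_{|w|\le\rho}\frac{\|\Delta_wu\|_q^q}{|w|^q}\dd w.
\]
The space $W^{2-1/q,q}$ carries the norm $\|f\|_{W^{1,q}}+[f']$. Since
$\|\Delta_{2w}u\|_q\le2\|\Delta_wu\|_q$, we have $J(2\rho)\le2J(\rho)$ for
$\rho\le\frac14$. Splitting the integral at $|w|=\rho>0$ gives
\begin{equation}\label{eq:interpol}
[f]^q\le2\rho\|f'\|_q^q+C\rho^{1-q}\|f\|_q^q.
\end{equation}
For $\g\in\Cia$ with \eqref{eq:bilip}, $t\in\T$, and $0<|w|\le\frac12$, we
abbreviate
\begin{equation}\label{eq:abv}
a:=u(t),\qquad b:=\int_0^1u(t+\theta w)\dd\theta,\qquad v:=b-a,\qquad
K:=\frac2w\,\frac{a\wedge v}{|b|^2}.
\end{equation}
Then $1/M\le|b|\le1$ and $k_\g(t+w,t)=|K(t,w)|\le2M^2|v|/|w|$. Jensen's
inequality and the substitution $w\mapsto\theta w$ yield
\begin{equation}\label{eq:vJ}
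\int_{|w|\le\rho}\frac{\|v(\cdot,w)\|_q^q}{|w|^q}\dd w
\le\int_{|w|\le\rho}\int_0^1\frac{\|\Delta_{\theta w}u\|_q^q}{|w|^q}
\dd\theta\dd w\le J(\rho).
\end{equation}

In the rest of this section let $q>2$ and $\alpha:=1-2/q$. We use Morrey's
inequality
\begin{equation}\label{eq:morrey}
\|\Delta_wf\|_\infty\le C|w|^\alpha[f]\quad\text{for continuous }f.
\end{equation}
A curve $\g\in\Cia$ is called \emph{$M$-controlled} if it satisfies
\eqref{eq:bilip} and $[u]\le M$. By \eqref{eq:morrey}, the Arzel\`a--Ascoli
theorem, and Fatou's lemma, the $M$-controlled curves in $\K$ form a compact
subset of $C^1$ up to translations.

The next result is a discrete counterpart of the a priori estimates in
\cite{SM,B13}.

\begin{proposition}[A priori bounds]\label{prop:apriori}
For each $E>0$ there are $M,n_0,C$, and $\rho_0\in(0,\frac14]$, depending
only on $q$ and $E$, with the following property. If $n\ge n_0$,
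$\beta\in\A_n$, and $\E^n_q(\beta)\le E$, then $\beta$ is $M$-controlled, and
\begin{equation}\label{eq:local}
J(\rho)\le C\sum_{0<|s_i-s_j|\le2\rho}k_{ij}^q\lambda_i\lambda_j
\quad\text{for }4h\le\rho\le\rho_0.
\end{equation}
Likewise, every $\g\in\Cia$ with $\TP_q(\g)\le E$ is $M$-controlled.
\end{proposition}

\begin{proof}
\step1 Let $s\in[s_i,s_{i+1})$ and $t\in[s_j,s_{j+1})$. If $|s-t|\le4h$,
then $|u(s)-u(t)|\le|s-t|\max\kappa_l$, with the maximum over the indices $l$
within cyclic distance $9$ of $j$. If $|s-t|>4h$, then
$0<|s_i-s_j|\le2|s-t|$, and \eqref{eq:wedge} gives
\[
|u(s)\wedge u(t)|\le2h(\kappa_i+\kappa_j)+(k_{ij}+k_{ji})|s-t|.
\]
In the integral below, all terms that contain the $\kappa_l$ contribute at
most $Ch^2\sum_l\kappa_l^q$, since $\int_{|w|>4h}|w|^{-q}\dd w\le Ch^{1-q}$.
By Lemma~\ref{lem:curv}, this is bounded by a multiple of the part of
$\E^n_q(\beta)$ that comes from adjacent nodes. Hence, for
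$4h\le\rho\le\frac12$,
\begin{equation}\label{eq:wedgeint}
\iint_{|s-t|\le\rho}\frac{|u(s)\wedge u(t)|^q}{|s-t|^q}\dd s\dd t
\le C\sum_{0<|s_i-s_j|\le2\rho}k_{ij}^q\lambda_i\lambda_j.
\end{equation}

\step2 The matrix-valued function $P:=u\otimes u$ satisfies
$|P(s)-P(t)|=\sqrt2\,|u(s)\wedge u(t)|$. Thus $[P]^q\le CE$. By
\eqref{eq:morrey} there is $\rho_0$ such that
$|u(s)\wedge u(t)|\le\frac1{20}$ for $|s-t|\le\rho_0$. As $u$ is continuous,
$u(s)\cdot u(t)>0$ for these pairs, and therefore
$|u(s)-u(t)|\le\sqrt2\,|u(s)\wedge u(t)|$. This proves \eqref{eq:local}, a
bound for $[u]$, and $\omega(\rho_0)\le\frac1{10}$. In particular,
$|\beta(s)-\beta(t)|\ge\frac9{10}|s-t|$ for $|s-t|\le\rho_0$.

\step3 It remains to bound
$d:=\min\{|\beta(s)-\beta(t)|:|s-t|\ge\rho_0\}>0$ from below. We may assume
$d<\rho_0/2$. A minimizing pair $(s,t)$ then has $|s-t|>\rho_0$, so
$\nu:=(\beta(s)-\beta(t))/d$ is orthogonal to $u(s)$ and $u(t)$. There are
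node parameters within $h$ of $s$ and of $t$. If $18h\le\rho_0$, their
indices have cyclic distance at least $8$, and (A3) gives $d\ge3h-2h=h$.

Now let $|s_i-s|\le d$ and $|s_j-t|\le d$. From $\omega(d)\le\frac1{10}$ we
obtain
\[
\nu\cdot(p_i-p_j)\ge\tfrac45d,\qquad|\nu\cdot t_j|\le\tfrac1{10},\qquad
|p_i-p_j|\le3d.
\]
So $p_i$ has distance at least $\frac45d-\frac3{10}d=\frac d2$ from the line
$p_j+\R t_j$, and $k_{ij}\ge1/(9d)$. There are at least
$\lfloor d/h\rfloor\ge d/(2h)$ such indices $i$, and as many $j$. Hence
$E\ge(d/4)^2(9d)^{-q}$, which bounds $d$ from below because $q>2$.

For a curve $\g$ with $\TP_q(\g)\le E$, the bound $[P]^q\le CE$ follows
directly from \eqref{eq:wedge}. Steps 2 and 3 then apply with integrals in
place of sums, and (A3) is not needed.
\end{proof}

By Fatou's lemma, it follows in particular that $\M\ne\emptyset$.

The quadrature error depends on finer information, which we measure by
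\begin{gather*}
\NN(\eps):=\sup_{|\tau|\le\eps}[\Delta_\tau u]^q,\\
\Omega_1(\eps):=\sup_{|\tau|\le\eps}\|\Delta_\tau u\|_q,\qquad
\Omega_2(\eps):=\sup_{|\tau|,|\tau'|\le\eps}\|\Delta_\tau\Delta_{\tau'}u\|_q.
\end{gather*}
Fix $\sigma\in(1,2)$; constants may depend on it. Except in the proof of
Theorem~\ref{thm:reg}, one may take $\sigma=\frac32$. For a length scale
$\ell\in(0,1]$ define
\begin{equation}\label{eq:Lambda}
\Lambda:=1+\sup_{0<\eps\le1}\frac{\NN(\eps)}{\eps^\sigma+\ell}.
\end{equation}
This number is finite whenever $[u]<\infty$. The following lemma is proved
in Appendix~\ref{app:moduli}.

\begin{lemma}[Moduli of smoothness]\label{lem:moduli}
Let $\g\in\Cia$ with $[u]<\infty$. For $0<w\le1$, and with $C=C(q,\sigma)$,
\begin{align}
\Omega_2(w)&\le C\Lambda^{1/q}\,w\,\big(w^{(\sigma-1)/q}+(\ell/w)^{1/q}\big),
\label{eq:O2}\\
\Omega_1(w)&\le C\Lambda^{1/q}\,w\,\big(1+(\ell/w)^{1/q}\big),\label{eq:O1}\\
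\omega(w)^2&\le C\Lambda^{2/q}(w^\sigma+\ell).\label{eq:om}
\end{align}
\end{lemma}

We also need the derivative of $K$ in $w$. Let $\g$ be $M$-controlled, and
put $\hat a:=u(t+w)$ and
\[
z:=a+\hat a-2b=\int_0^1\Delta_{\theta w}\Delta_{(1-\theta)w}u(t)\dd\theta.
\]
Since $\partial_w(wb)=\hat a$, differentiation of
$K=2a\wedge(wb)/|wb|^2$ gives
\[
\partial_wK=\frac2{w^2|b|^2}\Big(a\wedge z
-2\,\frac{b\cdot(\hat a-b)}{|b|^2}\,a\wedge v\Big).
\]
By \eqref{eq:morrey}, $|v|+|\hat a-b|\le C|w|^\alpha$. Thus
\begin{equation}\label{eq:dwK}
|\partial_wK|\le\frac C{w^2}\big(|z|+|w|^\alpha|v|\big),\qquad
\|v(\cdot,w)\|_q\le\Omega_1(|w|),\qquad\|z(\cdot,w)\|_q\le\Omega_2(|w|).
\end{equation}

For $0<r\le\frac14$ let $\chi_r(w):=\min\{1,\max\{0,|w|/r-1\}\}$, let
$\chi_0:=1$, and define the \emph{truncated energy}
\[
T_r(\g):=\int_{|w|\le1/2}\chi_r(w)\,\|K(\cdot,w)\|_q^q\dd w.
\]
Then $T_0=\TP_q$, and \eqref{eq:vJ} implies
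\begin{equation}\label{eq:trunc}
\TP_q(\g)\le T_r(\g)+CJ(2r).
\end{equation}

\begin{theorem}[Quadrature estimate]\label{thm:quad}
Let $n\ge n_0$, $\beta\in\A_n$, and $\E^n_q(\beta)\le E$, as in
Proposition~\ref{prop:apriori}. If $8h\le r\le\ell\le\rho_0$, then
\[
T_r(\beta)+cJ(2r)\le\E^n_q(\beta)+C\Lambda\ell\,(h/r)^{1/2},
\]
where $c$ and $C$ depend only on $q$, $E$, and $\sigma$.
\end{theorem}

\begin{proof}
The pairs with $|s_i-s_j|\le r$ contribute at least
$cJ(r/2)\ge\frac c4J(2r)$ to $\E^n_q(\beta)$, by \eqref{eq:local}. So it
suffices to bound
\[
Q:=\Big|\sum_{i,j}\lambda_i\lambda_j\,\phi(s_j,s_i-s_j)-T_r(\beta)\Big|,
\qquad\phi(t,w):=\chi_r(w)|K(t,w)|^q.
\]
The function $\phi$ is Lipschitz on $\T^2$. For Lipschitz functions $f$ on
$\T$, comparing $f(s_j)$ with $f$ on $[s_j,s_{j+1}]$ gives
\begin{equation}\label{eq:riemann}
\Big|\sum_j\lambda_jf(s_j)-\int_\T f\Big|\le2h\|f'\|_1,\qquad
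\|f\|_*:=\Big(\sum_j\lambda_j|f(s_j)|^q\Big)^{1/q}\le\|f\|_q+2h\|f'\|_q.
\end{equation}
With $g(t):=\int_\T\phi(t,w)\dd w$ we obtain $Q\le2h(Q_1+Q_2)$, where
\[
Q_1:=\int_\T\sum_j\lambda_j|\partial_w\phi(s_j,w)|\dd w,\qquad
Q_2:=\|g'\|_1.
\]

\step1 Put $\mu:=\min\{\alpha,(\sigma-1)/q\}$ and
$B:=\Lambda^{1/q}(\ell/h)^{1/q}$. For $h\le|w|\le\frac12$ let
\[
x:=\Lambda^{1/q}\big(1+(\ell/|w|)^{1/q}\big),\qquad
y:=\Lambda^{1/q}\big(|w|^\mu+(\ell/|w|)^{1/q}\big).
\]
These satisfy $y\le x\le2B$, $|w|^\alpha x\le y$, and $hB\le|w|y$. By
Lemma~\ref{lem:moduli}, $\Omega_1(|w|)\le C|w|x$ and
$\Omega_2(|w|)\le C|w|y$. Lemma~\ref{lem:curv} then gives
$\|u'\|_q\le CB$. Consequently, for fixed $w$, the $t$-derivatives of $b$,
$v$, and $z$ have $L^q$-norms at most $CB$. From \eqref{eq:dwK} and
\eqref{eq:riemann} we get $\|v\|_*\le C|w|x$ and $\|z\|_*\le C|w|y$. Hence
\begin{equation}\label{eq:Knorms}
\|K(\cdot,w)\|_q+\|K(\cdot,w)\|_*\le Cx,\qquad
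\|\partial_wK(\cdot,w)\|_*\le Cy/|w|.
\end{equation}
We shall bound $Q_1$ and $Q_2$ by $CBI$, where
\begin{equation}\label{eq:I}
I:=\int_r^{1/2}x^{q-2}y\,\frac{\mathrm dw}w\le C(\Lambda\ell/r)^{1-1/q}.
\end{equation}
To see the inequality, use $x,y\le2(\Lambda\ell/w)^{1/q}$ on $[r,\ell]$. On
$[\ell,\frac12]$ use $x\le2\Lambda^{1/q}$ and
$\int_\ell^{1/2}y\dd w/w\le C\Lambda^{1/q}$.

\step2 The derivative of $\chi_r$ is supported in $r\le|w|\le2r$. There it
is bounded by $2/|w|$, and $x\le Cy$ because $r\le\ell$. So H\"older's
inequality and \eqref{eq:Knorms} give
$Q_1\le C\int_r^{1/2}x^{q-1}y\dd w/w\le CBI$.

\step3 For $Q_2$ we use a cancellation between $w$ and $-w$; without it a
logarithm would be lost. Differentiate \eqref{eq:abv} in $t$. Since
$\big||b|^{-2}-1\big|\le C|v|\le C|w|^\alpha$, we find
\[
\partial_tK=\frac2w\,a\wedge\partial_tv+S,\qquad
\|S(\cdot,w)\|_q\le C|w|^{\alpha-1}B.
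\]
With $\psi(K):=q|K|^{q-2}K$ we have
$g'=\int\chi_r\,\psi(K)\cdot\partial_tK\dd w$. The term $S$ contributes at
most $CB\int_r^{1/2}x^{q-1}w^\alpha\dd w/w\le CBI$ to $Q_2$. If the
subscripts $\pm$ denote evaluation at $(t,\pm w)$, the remaining part of
$g'$ is
\begin{equation}\label{eq:pair}
\int_r^{1/2}\frac{2\chi_r}w\Big[\big(\psi(K_+)-\psi(K_-)\big)\cdot
(a\wedge\partial_tv_+)+\psi(K_-)\cdot
\big(a\wedge(\partial_tv_+-\partial_tv_-)\big)\Big]\dd w.
\end{equation}
Both
\[
v_++v_-=\int_0^1\Delta_{\theta w}^2u(t-\theta w)\dd\theta\quad\text{and}\quad
w(\partial_tv_+-\partial_tv_-)=\Delta_w^2u(t-w)
\]
have $L^q$-norm at most $\Omega_2(w)$. Using
$\big||b_\pm|^{-2}-1\big|\le Cw^\alpha$ once more, we obtain
\[
\|K_+-K_-\|_q+\|\partial_tv_+-\partial_tv_-\|_q
\le\frac Cw\big(\Omega_2(w)+w^\alpha\Omega_1(w)\big)\le Cy.
\]
Moreover, $|\psi(K_+)-\psi(K_-)|\le C(|K_+|+|K_-|)^{q-2}|K_+-K_-|$. By
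H\"older's inequality, the bracket in \eqref{eq:pair} has $L^1$-norm at most
$C(x^{q-2}yB+x^{q-1}y)\le CBx^{q-2}y$. Thus $Q_2\le CBI$.

\step4 By \eqref{eq:I},
$Q\le ChBI\le C\Lambda\ell(h/r)^{1-1/q}\le C\Lambda\ell(h/r)^{1/2}$.
\end{proof}

\section{$\Gamma$-convergence and convergence of minimizers}\label{sec:gamma}

\noindent\textbf{$\Gamma$-convergence.} In the liminf inequality the node
tangents need not converge. We show that bounded energy forces them to line
up with the limit curve.

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
(i) The curves are $1$-Lipschitz, so they converge uniformly. For
$t\in[s_j,s_{j+1})$ put $\pi_nt:=s_j$, and let
\[
F_n(t):=\int_{\{s:\,\pi_ns\ne\pi_nt\}}k_{\beta_n}(\pi_ns,\pi_nt)^q\dd s.
\]
Then $\E^n_q(\beta_n)=\int_\T F_n$. Fix $t$ with $\liminf F_n(t)<\infty$.
Pass to a subsequence that realizes the limit inferior and along which
$\beta_n'(\pi_nt)$ converges to a unit vector $e$. By Fatou's lemma,
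\[
\liminf_{n\to\infty}F_n(t)\ge\int_\T
\Big(\frac{2|e\wedge(\g(s)-\g(t))|}{|\g(s)-\g(t)|^2}\Big)^q\dd s.
\]
If $e\ne\pm\g'(t)$, the integrand would be at least $c|s-t|^{-q}$ near $t$,
and the integral would diverge. So the right-hand side equals
$\int_\T k_\g(s,t)^q\dd s$. Fatou's lemma in $t$ now proves (i).

(ii) If $\TP_q(\g)=\infty$, take the curves of Lemma~\ref{lem:interp} and
use (i). If $\g$ is smooth, the same curves converge in $C^1$ and are bounded
in $W^{2,q}$, so they converge in $W^{2-1/q,q}$ by \eqref{eq:interpol}. Their
energies converge by \eqref{eq:interp}, because $k_\g$ is bounded and is
continuous off the diagonal.

Now let $\TP_q(\g)<\infty$. Then $[u]<\infty$, by \eqref{eq:wedge} and the
uniform continuity of $u$. We use \cite[Theorem 4.2]{LM}, which extends
\cite[Theorem 1.3]{B19}: if $s\in(0,1)$, $p\ge1/s$, and $\g\in W^{1+s,p}$ is
parametrized by arclength, then the mollifications of $\g$, rescaled to the
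same length and reparametrized by arclength, converge to $\g$ in
$W^{1+s,p}$. Taking $p=q$ and $s=1-1/q$, we obtain smooth curves $\g_l\to\g$
in $W^{2-1/q,q}$. They also converge in $C^1$, since $\g\in C^1$, and hence
satisfy \eqref{eq:bilip} uniformly for large $l$. Their kernels $K_l$
converge pointwise to $K$ and are dominated by $C|v_l|/|w|$. These majorants
converge in $L^q(\T^2)$, by \eqref{eq:vJ} applied to $\g_l'-\g'$. Therefore
$\TP_q(\g_l)\to\TP_q(\g)$, and a diagonal sequence completes the proof.
\end{proof}

\noindent\textbf{Regularity of minimizers.} From now on let $q>2$. The
following inequality is proved in Appendix~\ref{app:conv}.

\begin{proposition}[Convolution inequality]\label{prop:conv}
There are $\eps_0\in(0,1]$ and $C_0,C>0$, depending only on $q$ and $M$, such
that for all $M$-controlled $\g\in\K$, all $0<\eps\le\eps_0$, and all
$0\le r\le\frac14$, the number
\[
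D(\eps):=T_r(\g)-m+C_0\big(\omega(\eps)^2+r\eps^{-q}\Omega_1(\eps)^q\big)
\]
is non-negative, and $\NN(\eps)\le C\big(D(\eps)+J(2r)\big)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
The curves $\g\in\M$ are $M$-controlled for a common $M$.
Proposition~\ref{prop:conv} with $r=0$, together with \eqref{eq:om}, gives
\[
\NN(\eps)\le C\omega(\eps)^2\le C\Lambda^{2/q}(\eps^\sigma+\ell)
\quad\text{for }\eps\le\eps_0.
\]
For $\eps>\eps_0$ we have $\NN(\eps)\le(2M)^q\le C\eps^\sigma$. Hence
$\Lambda\le C\Lambda^{2/q}$. Since $q>2$, this bounds $\Lambda$
independently of $\ell$. Letting $\ell\to0$ in \eqref{eq:Lambda} and in
Lemma~\ref{lem:moduli}, we obtain, uniformly on $\M$,
\begin{equation}\label{eq:regmin}
\NN(w)+\omega(w)^2\le Cw^\sigma,\qquad\Omega_1(w)\le Cw,\qquad
\Omega_2(w)\le Cw^{1+(\sigma-1)/q}.
\end{equation}
The first bound gives $\g\in C^{1,\sigma/2}$, and the second gives
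$\|\g''\|_q\le C$. The third says that $u$ lies in the Besov space
$B^{1+(\sigma-1)/q}_{q,\infty}$, which is contained in $W^{1+s,q}$ for
$s<(\sigma-1)/q$. As $\sigma<2$ is arbitrary, the theorem follows.
\end{proof}

\noindent\textbf{Convergence of discrete almost minimizers.} We first bound
$m_n$ from above, by averaging over the position of the mesh.

\begin{lemma}[Upper bound]\label{lem:upper}
For $\g\in\M$ and large $n$ there are $\beta_n\in\A_n\cap\K$ such that
$\E^n_q(\beta_n)\le m+Ch$ and $\|\beta_n-\g\|_{W^{2-1/q,q}}\to0$, uniformly
in $\g\in\M$. For each fixed $\g$, moreover,
\[
\E^n_q(\beta_n)\le m-h\|\g''\|_q^q+o(h)\le m-(2\pi)^qh+o(h).
\]
\end{lemma}

\begin{proof}
Put $G(w):=\int_\T k_\g(t+w,t)^q\dd t=\|K(\cdot,w)\|_q^q$. By \eqref{eq:dwK}
and \eqref{eq:regmin},
\[
|G'(w)|\le q\|K(\cdot,w)\|_q^{q-1}\|\partial_wK(\cdot,w)\|_q\le C|w|^{\mu-1}
\quad\text{for }0<|w|\le\tfrac12,
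\]
with $\mu=\min\{\alpha,(\sigma-1)/q\}>0$. As $w\to0$ from either side,
$2v/w\to u'$ in $L^q$ and $|b|\to1$ uniformly. So $G$ is absolutely
continuous on $\T$, with $G(0)=\|u\wedge u'\|_q^q=\|\g''\|_q^q$. Let
$\tau_i=\tau+ih$, and let $\{\cdot\}$ denote the fractional part. Integration
by parts gives
\begin{align*}
\frac1h\int_0^hh^2\sum_{i\ne j}k_\g(\tau_i,\tau_j)^q\dd\tau
&=h\sum_{l=1}^{n-1}G(lh)\\
&=m-hG(0)+h\int_0^1\Big(\Big\{\frac wh\Big\}-\frac12\Big)G'(w)\dd w.
\end{align*}
The last integral is bounded uniformly on $\M$, and it tends to zero for
fixed $\g$ by the Riemann--Lebesgue lemma. Choose $\tau$ such that the
integrand on the left does not exceed its mean, and let $\beta_n$ be the
curve of Lemma~\ref{lem:interp}. Since $\omega(h)^2\le Ch^\sigma=o(h)$, the
energy bounds follow from \eqref{eq:interp} and from Fenchel's inequality
$\|\g''\|_q\ge\|\g''\|_1\ge2\pi$. The $\beta_n$ are uniformly bounded in
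$W^{2,q}$, and converge in $C^1$ uniformly on $\M$. By \eqref{eq:interpol}
they converge uniformly in $W^{2-1/q,q}$.
\end{proof}

For the lower bound we show that discrete almost minimizers are as regular
as the continuous minimizers, down to a fixed multiple of the mesh size.

\begin{theorem}[Stability]\label{thm:stab}
There are $R,\ell_0,C>0$, depending only on $q$ and $\K$, such that the
following holds for large $n$. If $R^2h\le\ell\le\ell_0$ and
$\beta\in\A_n\cap\K$ satisfies $\E^n_q(\beta)\le m+\ell$, then
\[
\E^n_q(\beta)\ge m-C\ell,\qquad\TP_q(\beta)\le m+C\ell,\qquad
\NN(\eps)\le C(\eps^\sigma+\ell)\quad\text{for }0<\eps\le1.
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:apriori} with $E=m+1$, and put
$\ell_0:=\min\{\rho_0,\eps_0\}$. Let $R\ge8$ and $r:=\ell/R$, so that
$h/r\le1/R$. Until $R$ is chosen, no constant depends on it.

Let $\ell\le\eps\le\eps_0$. By \eqref{eq:O1},
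$r\eps^{-q}\Omega_1(\eps)^q\le C\Lambda\ell/R$. Together with \eqref{eq:om}
and Theorem~\ref{thm:quad}, this gives
\begin{equation}\label{eq:key}
D(\eps)+cJ(2r)\le\E^n_q(\beta)-m+C\Lambda^{2/q}(\eps^\sigma+\ell)
+CR^{-1/2}\Lambda\ell.
\end{equation}
Both terms on the left are non-negative, and $\E^n_q(\beta)-m\le\ell$. So
Proposition~\ref{prop:conv} yields
\[
\NN(\eps)\le C\big(\Lambda^{2/q}+R^{-1/2}\Lambda\big)(\eps^\sigma+\ell).
\]
This extends to $\eps<\ell$, because $\NN(\eps)\le\NN(\ell)$ and
$\ell^\sigma\le\ell$. It extends to $\eps>\eps_0$, because $\NN\le(2M)^q$.
Therefore
\[
\Lambda\le C_1\big(\Lambda^{2/q}+R^{-1/2}\Lambda\big)
\]
with $C_1$ independent of $R$, $\ell$, $n$, and $\beta$. We now choose $R$
with $C_1R^{-1/2}\le\frac12$. As $\Lambda$ is finite and $q>2$, we conclude
that $\Lambda\le C$. This is the third claim.

With $\eps=\ell$, inequality \eqref{eq:key} becomes
\[
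0\le D(\ell)+cJ(2r)\le\E^n_q(\beta)-m+C\ell\le C\ell.
\]
This contains the first claim. Since $T_r(\beta)-m\le D(\ell)$, the second
claim follows from \eqref{eq:trunc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Lemma~\ref{lem:upper} gives the statement on the limit inferior, and in
particular $m_n<m$ for large $n$. Fix such an $n$. By
Proposition~\ref{prop:apriori}, a minimizing sequence for $m_n$ is eventually
$M$-controlled. After translation, a subsequence converges in $C^1$ to a
curve in $\K$. The lengths of the arcs are bounded away from zero and their
curvatures are bounded, so we may assume that the arcs converge as well. The
conditions defining $\A_n$ pass to the limit, and so does $\E^n_q$. Hence
$m_n$ is attained. Theorem~\ref{thm:stab} with $\ell=R^2h$, applied to a
minimizer, gives $m_n\ge m-Ch$.

(ii) Since $m_n<m$, we can apply Theorem~\ref{thm:stab} with
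$\ell=\delta+R^2h$.

(iii) Let $\beta_n\in\M_n^{\delta_n}$. The set $\M$ is translation
invariant, so we may assume $\beta_n(0)=0$. Every subsequence has a further
subsequence that converges in $C^1$ to some $\g\in\K$, and $\g\in\M$ by
Theorem~\ref{thm:gamma}~(i). Write $u_n:=\beta_n'$, $u:=\g'$, and
$f_\eps:=\frac1\eps\int_0^\eps f(\cdot+\tau)\dd\tau$. Then
$[f-f_\eps]\le\sup_{|\tau|\le\eps}[\Delta_\tau f]$ and
$[f_\eps]\le C\eps^{-1}\|f\|_\infty$. Theorem~\ref{thm:stab} and
\eqref{eq:regmin} thus give
\[
[u_n-u]\le C(\eps^\sigma+\delta_n+h)^{1/q}+C\eps^{-1}\|u_n-u\|_\infty.
\]
Letting $n\to\infty$ and then $\eps\to0$, we see that the subsequence
converges in $W^{2-1/q,q}$. This proves the first statement. By (i), the
curves of Lemma~\ref{lem:upper} have energy at most $m_n+Ch$. They lie in
$\M_n^{\delta_n}$ if $\delta_n\ge C/n$, which proves the second statement.
\end{proof}

\section{Convergence to the ropelength functional}\label{sec:rope}

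We use two known descriptions of thickness. First, for $\g\in\Cia$,
\begin{equation}\label{eq:ropesup}
\rope(\g)=\sup_{s\ne t}k_\g(s,t)=\lim_{q\to\infty}\TP_q(\g)^{1/q}.
\end{equation}
For $C^{1,1}$-curves the first equality is \cite[Lemma 2]{ScM}. For other
curves both sides are infinite, by \cite{GMSM} and \eqref{eq:wedge}. The
second equality holds because $k_\g$ is continuous off the diagonal. Second,
for an embedded regular $C^{1,1}$-curve with curvature $\kappa$,
\begin{equation}\label{eq:dcsd}
1/\triangle[\g]=\max\{\|\kappa\|_\infty,\,2/\mathrm{dcsd}(\g)\},
\end{equation}
where $\mathrm{dcsd}(\g)$ is the minimal length of a chord that is orthogonal
to the curve at both ends \cite{LSDR,ScM}.

\begin{proof}[Proof of Theorem \ref{thm:rope}]
The weights $\lambda_i\lambda_j$ are at least $(2n)^{-2}$, and their sum is
at most one. Hence, for $q\le q_n$ and $\beta\in\B_n$,
\begin{equation}\label{eq:holder}
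\E^n_q(\beta)^{1/q}\le\rope_n(\beta)\le\max_{i\ne j}k_{ij}
\le(2n)^{2/q_n}\rope_n(\beta).
\end{equation}

\step1 If $\beta_n\to\g$ in $L^1$, then
$\liminf\rope_n(\beta_n)\ge\TP_q(\g)^{1/q}$ for every $q\ge2$, by
Theorem~\ref{thm:gamma}~(i). With \eqref{eq:ropesup} this is the liminf
inequality. The curves $\beta_n$ of Lemma~\ref{lem:interp} are a recovery
sequence. This is trivial if $\rope(\g)=\infty$. Otherwise
$\omega(h)\le\rope(\g)h$, and \eqref{eq:interp} gives
\begin{equation}\label{eq:ropeup}
\rope_n(\beta_n)\le(1+Ch^2)\rope(\g).
\end{equation}
This proves (i). The ropelength minimizers in $\K$ have bounded
$\TP_3$-energy and are therefore uniformly controlled. So \eqref{eq:ropeup}
and the convergence $\beta_n\to\g$ in $C^1$ are uniform on them.

\step2 Let $\beta\in\A_n\cap\K$ with $\rope_n(\beta)\le\min_\K\rope+1$. By
\eqref{eq:holder} and Proposition~\ref{prop:apriori} with $q=3$, the curve
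$\beta$ is $M$-controlled, and
$\varrho:=\max k_{ij}\le\rope_n(\beta)+C\eps_n$. Existence of discrete
minimizers follows as in the proof of Theorem~\ref{thm:main}.

Let $U$ be the piecewise affine function on $\T$ with $U(s_i)=t_i$. By
Lemma~\ref{lem:curv}, it is $\varrho$-Lipschitz,
$\|\beta''\|_\infty\le2\pi\varrho$, and $\|U-\beta'\|_\infty\le Ch$. In
particular $|\int_\T U|\le Ch$. The closed curve
\[
\tilde\g(s):=\beta(0)+\int_0^s\Big(U-\int_\T U\Big)
\]
satisfies $\|\tilde\g-\beta\|_{C^1}\le Ch$. So it has the knot type of
$\beta$, length at most $1+Ch$, and curvature at most $\varrho+Ch$.

Suppose that the chord between $\tilde\g(s)$ and $\tilde\g(t)$ is orthogonal
to the curve at both ends. The curvature bound forces $|s-t|\ge c$, and so
the chord has length at least $c$. Choosing $s_i$ and $s_j$ within $h$ of $s$
and $t$, we get
\[
\frac2{|\tilde\g(s)-\tilde\g(t)|}=k_{\tilde\g}(s,t)\le k_{ij}+Ch
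\le\varrho+Ch.
\]
By \eqref{eq:dcsd}, $\min_\K\rope\le\rope(\tilde\g)\le\rope_n(\beta)+C\eps_n$.
Together with \eqref{eq:ropeup} this is the error bound.

\step3 Up to translations, every sequence of $\delta_n$-minimizers
subconverges in $C^1$ to a curve in $\K$, which minimizes ropelength by (i).
Conversely, the interpolants of Step~1 of the ropelength minimizers are
$2C\eps_n$-minimizers, and they converge uniformly in $C^1$. This proves the
Hausdorff convergence.
\end{proof}

\appendix

\section{Convolutions and the tangent-point energy}\label{app:conv}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
\step1 Put $\g_\eps:=\frac1\eps\int_0^\eps\g(\cdot+\tau)\dd\tau$,
$u_\eps:=\g_\eps'$, and $\delta:=\omega(\eps)$. By \eqref{eq:morrey} we can
choose $\eps_0$ such that $\delta\le1/(2M)$. Then $\g_\eps$ has the knot type
of $\g$. Its length is at most one, so scaling and $q>2$ give
\begin{equation}\label{eq:compet}
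m\le\TP_q(\g_\eps).
\end{equation}

Fix $(t,w)$. We regard $a,b,v$ from \eqref{eq:abv}, evaluated at
$(t+\tau,w)$, as functions of $\tau\in[0,\eps]$, and we denote the mean over
$\tau$ by $\av\cdot$. The means $\bar a,\bar b,\bar v$ are the corresponding
quantities for $\g_\eps$. Both $a$ and $b$ oscillate by at most $\delta$.
With the linear map $A(a,b)v:=|b|^{-2}a\wedge v$, define
\begin{gather*}
U:=A(a,b)v,\qquad\bar U:=A(\bar a,\bar b)\bar v,\qquad X:=\av U,\qquad
Y:=U-X,\qquad\eta:=\av{|Y|^2}^{1/2},\\
V:=\Big(\int_0^1|\Delta_{\theta w}u(t+\tau)|^2\dd\theta\Big)^{1/2},\qquad
W:=\av{V^q}^{1/q}.
\end{gather*}
Then $|v|+|U|\le CV$, and so $|\bar v|+|\bar U|+|X|+\eta\le CW$. The
integrand of $\TP_q(\g)$ at $(t+\tau+w,t+\tau)$ is $(2/|w|)^q|U|^q$. Since
$|u_\eps|\le1$ and $|\bar a|^2=1-\av{|a-\bar a|^2}\ge1-\delta^2$, the
integrand of $\TP_q(\g_\eps)$ at $(t+w,t)$ is at most
\begin{equation}\label{eq:integrand}
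(2/|w|)^q|\bar a|^{1-q}|\bar U|^q\le(1+C\delta^2)(2/|w|)^q|\bar U|^q.
\end{equation}

\step2 The vector $U$ does not see the tangential part of $v$. We recover
that part from the arclength constraint, which gives
$a\cdot v=-\frac12V^2$ and hence
\[
v=-\tfrac12V^2a+|b|^2\,U\wedge a.
\]
The function $V\le2$ oscillates by at most $2\delta$. For
$\tau,\tau'\in[0,\eps]$ we therefore have
\[
|v(\tau)-v(\tau')|\le C|U(\tau)-U(\tau')|+C\delta\big(V(\tau)+V(\tau')\big).
\]
Taking means, we obtain
\begin{equation}\label{eq:vU}
\av{|v-\bar v|}\le C(\eta+\delta W),\qquad
\av{|v-\bar v|^q}\le C\big(\av{|Y|^q}+\delta^qW^q\big).
\end{equation}

\step3 On the segments from $(\bar a,\bar b)$ to $(a,b)$, the second
component has length at least $1/(2M)$, so $A$ has bounded derivatives there.
For $A_0:=A(a,b)-A(\bar a,\bar b)$, Taylor's formula gives
$|A_0|\le C\delta$. It also gives $|\av{A_0}|\le C\delta^2$, because the
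linear term has mean zero. Since
$X-\bar U=\av{A_0(v-\bar v)}+\av{A_0}\bar v$, it follows from \eqref{eq:vU}
that
\[
\xi:=|X-\bar U|\le C(\delta\eta+\delta^2W).
\]
In particular $\xi^q\le C\delta^2W^q$, and so
\begin{equation}\label{eq:barU}
|\bar U|^q\le|X|^q+C(|X|^{q-1}\xi+\xi^q)
\le|X|^q+C\delta|X|^{q-1}\eta+C\delta^2W^q.
\end{equation}
On the other hand, for $q\ge2$ one has the standard convexity inequality
\[
|X+Y|^q\ge|X|^q+q|X|^{q-2}X\cdot Y+c\big(|X|^{q-2}|Y|^2+|Y|^q\big).
\]
Its mean is
\begin{equation}\label{eq:jensen}
\av{|U|^q}\ge|X|^q+c|X|^{q-2}\eta^2+c\av{|Y|^q}.
\end{equation}
By Young's inequality,
$C\delta|X|^{q-1}\eta\le c|X|^{q-2}\eta^2+C'\delta^2|X|^q$. Combining
\eqref{eq:barU}, \eqref{eq:jensen}, and \eqref{eq:vU}, we arrive at the
pointwise estimate
\begin{equation}\label{eq:pointwise}
|\bar a|^{1-q}|\bar U|^q+c\av{|v-\bar v|^q}\le\av{|U|^q}+C\delta^2W^q.
\end{equation}

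\step4 Multiply \eqref{eq:pointwise} by $\chi_r(w)(2/|w|)^q$ and integrate
over $t$ and $w$. The first term on the right gives $T_r(\g)$. The second
gives at most $C\delta^2[u]^q$, by Jensen's inequality and \eqref{eq:vJ}.
The part of $\TP_q(\g_\eps)$ that carries the weight $1-\chi_r$ is, by
\eqref{eq:integrand}, at most
\[
C\int_{|w|\le2r}\frac{\|\bar v(\cdot,w)\|_q^q}{|w|^q}\dd w
\le Cr\|u_\eps'\|_q^q\le Cr\eps^{-q}\Omega_1(\eps)^q,
\]
because $u_\eps'=\eps^{-1}\Delta_\eps u$. With \eqref{eq:compet}, and for a
suitable $C_0$, we conclude that
\begin{equation}\label{eq:gain}
c\iint\chi_r(w)\frac{\av{|v-\bar v|^q}}{|w|^q}\dd t\dd w\le D(\eps).
\end{equation}
In particular $D(\eps)\ge0$.

\step5 Consider the translation invariant seminorm given by
$[f]_r^q:=\int\chi_r(w)\|\Delta_wf\|_q^q|w|^{-q}\dd w$. If $v_f$ is formed
from $f$ as $v$ is formed from $u$, then
$\Delta_wf(t)=v_f(t,w)-v_f(t+w,-w)$. For $f=u(\cdot+\tau)-u_\eps$ we have
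$v_f=v-\bar v$. As $\chi_r$ is even, \eqref{eq:gain} gives
$\av{[u(\cdot+\tau)-u_\eps]_r^q}\le CD(\eps)$.

The function $\nu(\tau):=[\Delta_\tau u]_r$ is even and subadditive, and
\[
\nu(\tau-\tau')\le[u(\cdot+\tau)-u_\eps]_r+[u(\cdot+\tau')-u_\eps]_r.
\]
Averaging the $q$-th power over $\tau,\tau'\in[0,\eps]$ yields
$\frac1\eps\int_0^{\eps/2}\nu^q\le CD(\eps)$. For $0\le\tau\le\eps/2$,
average the inequality $\nu(\tau)\le\nu(\tau')+\nu(|\tau-\tau'|)$ over
$\tau'\in[0,\eps/2]$ to get $\nu(\tau)^q\le CD(\eps)$. Since
$\nu(\tau)\le2\nu(\tau/2)$, the same holds for $|\tau|\le\eps$. Finally,
$[\Delta_\tau u]^q\le\nu(\tau)^q+2^qJ(2r)$, which completes the proof.
\end{proof}

\section{Moduli of smoothness}\label{app:moduli}

\begin{proof}[Proof of Lemma \ref{lem:moduli}]
For $0<w\le\frac12$, average
$\|\Delta_wf\|_q\le\|\Delta_\tau f\|_q+\|\Delta_{w-\tau}f\|_q$ over
$\tau\in(0,w)$. This gives $\|\Delta_wf\|_q\le Cw^{1-1/q}[f]$, and by
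periodicity the same holds for $w\le1$. Applying this inequality and
\eqref{eq:morrey} to the functions $f=\Delta_\tau u$ with $|\tau|\le w$, we
find
\begin{equation}\label{eq:second}
\Omega_2(w)\le C\Lambda^{1/q}w^{1-1/q}(w^\sigma+\ell)^{1/q},\qquad
\|\Delta_w^2u\|_\infty\le C\Lambda^{1/q}w^\alpha(w^\sigma+\ell)^{1/q}.
\end{equation}
The first bound implies \eqref{eq:O2}.

To pass to first differences we use Marchaud's classical argument. Choose
$N\ge0$ with $\frac12<2^Nw\le1$, and iterate the identity
$2\Delta_w=\Delta_{2w}-\Delta_w^2$. Since $|u|=1$, this gives
\[
\|\Delta_wu\|_p\le4w+\sum_{l=0}^{N-1}2^{-l-1}\|\Delta_{2^lw}^2u\|_p
\quad\text{for }p\in\{q,\infty\}.
\]
For $p=q$, insert \eqref{eq:O2}. Both resulting sums are geometric, since
$\sigma>1$, and we obtain \eqref{eq:O1}. For $p=\infty$, insert
\eqref{eq:second} and use $\alpha+\sigma/q<1$, which holds since $\sigma<2$.
The result is $\omega(w)\le C\Lambda^{1/q}w^\alpha(w^\sigma+\ell)^{1/q}$. In
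both cases the bound increases with $w$, so it also holds for the supremum
over smaller increments. Finally,
$w^{2\alpha}=(w^2)^{1-2/q}\le(w^\sigma+\ell)^{1-2/q}$, which gives
\eqref{eq:om}.
\end{proof}

\end{document}
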